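\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[A short proof of the existence of Poisson metrics]{A short proof of the existence of Poisson metrics over non-compact curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\newcommand{\del}{\partial}
\newcommand{\I}{\mathbb{I}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tM}{\widetilde{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
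\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Collins, Jacob and Yau proved that a parabolic flat bundle over a punctured Riemann surface of finite volume carries a Poisson metric with prescribed asymptotics exactly when it is slope polystable. We give a short proof which uses only subharmonic functions and linear elliptic theory. The destabilizing subbundle appears as the kernel of a limit of harmonic metrics. The asymptotics follow from the mean value inequality, with the optimal rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $(E,\nabla)$ be a flat complex vector bundle over a Riemann surface $(M,g)$. A Hermitian metric $H$ on $E$ determines an endomorphism valued $1$-form $\Psi=\Psi(H)$, equal to $\frac12H^{-1}dH$ in a flat frame. The metric is called \emph{Poisson} if
\begin{equation}\label{eq: poisson}
K(H):=-\frac12\star\nabla\star\Psi=c\,\I
\end{equation}
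for a constant $c$, and \emph{harmonic} if $c=0$. Our aim is a short, self-contained proof of the existence theorem for these metrics on a punctured surface.

Harmonic metrics were constructed over compact manifolds by Donaldson \cite{Don87} and Corlette \cite{Cor}, and over punctured curves by Simpson \cite{Sim90}. Loftin \cite{Lof} solved the affine Hermitian-Einstein equation over compact affine manifolds. Collins-Jacob-Yau \cite{CJY} were led to \eqref{eq: poisson} by reducing the Hermitian-Yang-Mills equation on a $K3$ surface to the base of a torus fibration, where the singular fibers produce punctures. They proved the following theorem.

\begin{thm}\label{thm: main}
Let $(\oM,\bar g)$ be a compact Riemann surface, let $M=\oM\setminus\{p_1,\dots,p_m\}$ with $m\geq1$, and let $g=e^\psi\bar g$ be a smooth metric on $M$ with $e^\psi\in L^1(\oM,\bar g)$. Let $(E,\nabla,\Pi)$ be a flat bundle over $M$ with regular singularities and a parabolic structure, and in \eqref{eq: poisson} take
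\[
c=\frac{\pi\deg(E,\Pi)}{\rank(E)\Vol(M,g)}.
\]
\begin{enumerate}
\item There is a conformally strongly tamed Poisson metric on $E$ if and only if $(E,\nabla,\Pi)$ is slope polystable.
\item If $e^\psi\in L^p(\oM,\bar g)$ for some $p>2$, every such metric is strongly tamed.
\item Any two such metrics differ by a flat automorphism preserving the parabolic filtrations. If $E$ is stable, they differ by a positive constant factor.
\end{enumerate}
\end{thm}

The terms are defined in Sections~\ref{sec: parabolic} and~\ref{sec: stability}. The statement in \cite{CJY} needs some small corrections, including the sign and normalization of $c$. They are incorporated above and explained in Remark~\ref{rk: conventions}.

The proof in \cite{CJY} has three analytic parts. First, a heat flow solves a boundary value problem on each member of an exhaustion of $M$. Second, the solutions are bounded by the method of Uhlenbeck-Yau \cite{UY}, which involves fractional powers of the metrics, two weak limits, the regularity of weak subbundles, and the Chern-Weil formula. Third, the asymptotics are derived from Sobolev estimates for a singular connection and a $C^{1,\alpha}$ estimate of Hildebrandt's type. One may instead remove $c$ by a conformal change and quote \cite[Theorem 6]{Sim90}, but this transfers the work to \cite{Sim88,Sim90}, where a heat flow and the Uhlenbeck-Yau regularity theorem are again used. More recently, Wu-Zhang \cite{WZ} combined a heat flow with Mochizuki's exhaustion method \cite{Moc} to treat analytically stable bundles over a large class of non-compact manifolds. Their existence theorem gives $L^\infty$ and $L^2$ control relative to a background metric, rather than the pointwise asymptotics required here.

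We use none of these existence or regularity results. Two observations replace the second and third parts. The first is that a harmonic metric, written in a flat frame, is a subharmonic matrix. A normalized sequence of them therefore has a non-zero semi-positive limit, with no gradient estimate needed. The kernel of the limit is flat, the logarithm of the determinant of the induced metric on the quotient is subharmonic, and Green's formula shows that a non-zero kernel destabilizes. The second observation is that $|\Psi-\Theta|^2$ is subharmonic near a puncture, where $\Theta$ is the expected leading term of $\Psi$. The mean value inequality then bounds the error by $O(1/|\log r|)$ in the cylindrical metric. This rate is optimal, and improves the rate $|\log r|^{-\epsilon}$ of \cite{CJY}. As for the first part, we solve the boundary value problem by deforming the monodromy to the trivial representation.

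Several ingredients are borrowed, although all are proved below. From \cite{CJY} we take the conformal factor, the exhaustion with model boundary values, and the fact that this choice keeps the maximum of $\Tr(H_0^{-1}H)$ in a fixed compact set. The model metric, in the form given in \cite{CJY}, goes back to Schmid \cite{Sch} and Simpson \cite{Sim90}. The idea of extracting a subbundle from metrics normalized by their supremum is due to Uhlenbeck-Yau. The identities of Section~\ref{sec: subharmonic} are forms of the Bochner formulas of Eells-Sampson \cite{ES}, Donaldson and Simpson. Daskalopoulos-Mese \cite{DM} obtain decay at a puncture by applying the mean value inequality to directional energy densities, and Section~\ref{sec: estimates} is close to their argument. The solvability of the boundary value problem is classical \cite{Ham,Don92}.

The paper is arranged as follows. Section~\ref{sec: subharmonic} collects the subharmonic functions attached to a harmonic metric. Sections~\ref{sec: parabolic} and~\ref{sec: stability} treat parabolic structures and stability. Section~\ref{sec: model} describes the model metric, and Section~\ref{sec: estimates} proves the asymptotics and the necessity of polystability. The boundary value problem is solved in Section~\ref{sec: bvp}. In Section~\ref{sec: limit} we pass to the limit and prove Theorem~\ref{thm: main}.

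\section{Harmonic metrics and subharmonic functions}\label{sec: subharmonic}

Let $n=\rank E$. We compute in a flat frame and a holomorphic coordinate $x^1+\sqrt{-1}x^2$, with $\Delta=\del_1^2+\del_2^2$, and sum over repeated indices $a,b\in\{1,2\}$. We write $\langle s,t\rangle=t^*Hs$, and $|\cdot|$ for the norms induced by $H$. The Hilbert-Schmidt norm of a matrix is $\|\cdot\|$. Put
\[
\Omega=2\Psi=H^{-1}dH=\Omega_a\,dx^a.
\]
Each $\Omega_a$ is self-adjoint for $H$, and $K(H)$ is a negative multiple of $\del_a\Omega_a$. For a function $f$ we have
\begin{equation}\label{eq: conformal}
K(e^fH)=K(H)-\tfrac14(\Delta_gf)\,\I .
\end{equation}
The metric is harmonic when $\del_a\Omega_a=0$, or equivalently
\begin{equation}\label{eq: harmonic}
\Delta H=\del_aH\,H^{-1}\del_aH .
\end{equation}
In particular $\Delta H\geq0$. The forms $\Omega$ of the induced metrics on duals, exterior powers and $\Hom$ bundles depend linearly on the original ones, so these induced metrics are also harmonic. Thus $\log\det H$ is a harmonic function.

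\begin{lem}\label{lem: bochner}
Let $H$ be a harmonic metric.
\begin{enumerate}
\item[(a)] If a section $s$ satisfies $Ls:=\Delta s+\Omega_a\del_as=0$, then
\[
\Delta|s|^2=|ds|^2+|ds+\Omega s|^2 .
\]
\item[(b)] If $s\neq0$ is flat, then $\log|s|$ is subharmonic. It is harmonic if and only if each $\Omega_as$ is everywhere proportional to $s$.
\item[(c)] If $H_0$ is another harmonic metric and $h=H_0^{-1}H$, then $\log\Tr h$ is subharmonic and $\Delta\Tr h=|\Omega-\Omega(H_0)|^2$, in the norm of the bundle $\Hom((E,H_0),(E,H))$.
\item[(d)] For each $a$ and each flat endomorphism $A$, the function $|\Omega_a-A|^2$ is subharmonic.
\item[(e)] If $P=H/\Tr H$, then $\Delta\log\Tr H=\|P^{-1/2}dP\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq: harmonic},
\[
\Delta(s^*Hs)=|\Omega s|^2+4\Real\langle\Omega_a\del_as,s\rangle+2|ds|^2+2\Real\langle\Delta s,s\rangle ,
\]
and (a) follows on substituting $\Delta s=-\Omega_a\del_as$. For flat $s$ we have $\del_a|s|^2=\langle\Omega_as,s\rangle$, so
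\[
|s|^4\,\Delta\log|s|^2=|\Omega s|^2|s|^2-\sum_a\langle\Omega_as,s\rangle^2 ,
\]
and (b) is the Cauchy-Schwarz inequality. For (c), apply (a) and (b) to the identity map, a flat section of $\Hom((E,H_0),(E,H))$ with squared norm $\Tr h$. The form $\Omega$ of this bundle is $X\mapsto\Omega X-X\Omega(H_0)$.

On $\End E$ the operator $L$ is $LX=\Delta X+[\Omega_b,\del_bX]$. Applying $\del_b$ to the identity $\del_b\Omega_a-\del_a\Omega_b+[\Omega_b,\Omega_a]=0$ gives $L\Omega_a=0$. Since $LA=0$ as well, (d) follows from (a).

Finally let $T=\Tr H$. Substitute $dH=T\,dP+P\,dT$ in the trace of \eqref{eq: harmonic}. As $\Tr P=1$ and $\Tr dP=0$, we get $\Delta T=T\|P^{-1/2}dP\|^2+|dT|^2/T$, which is (e).
\end{proof}

A subharmonic function on $M$ which is bounded above extends across the punctures, and hence is constant. We also need the following standard fact.

\begin{lem}[{\cite[Theorem 4.1.9]{Hor}}]\label{lem: compactness}
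Let $f_i$ be subharmonic functions on a connected open subset of $\mathbb C$, uniformly bounded above on compact sets. Either $f_i\to-\infty$ uniformly on compact sets, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.
\end{lem}

\section{Parabolic structures, degree, and tame metrics}\label{sec: parabolic}

Choose disjoint coordinate discs $\{|z|\leq1\}$ about the punctures, and write $z=re^{\sqrt{-1}\theta}$, $x=-\log r$, $y=\theta$. The cylinders $\{x\geq1\}$ are the \emph{ends} of $M$, and $M_T$ is the compact surface left after removing $\{x>T\}$ from each end. On an end, $1$-forms are measured with $dx^2+dy^2$, and flat sections are regarded as defined for all $y\in\mathbb R$. Asymptotic statements refer to $x\to\infty$, uniformly for $0\leq y\leq2\pi$.

A \emph{parabolic structure} $\Pi$ consists, on each end, of a decomposition $E=\bigoplus V_\ell$ into indecomposable flat subbundles and a weight $w_\ell\in\mathbb R$ for each $V_\ell$. Taking a logarithm of the monodromy gives a frame $e_1,\dots,e_q$ of $V_\ell$ in which
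\begin{equation}\label{eq: frame}
\nabla=d+(\kappa_\ell+N)\,dy,\qquad Ne_1=0,\quad Ne_i=e_{i-1},
\end{equation}
with $\kappa_\ell\in\mathbb C$. These frames are all that we need from the regularity of the singularities. The flat sections of $V_\ell$ are $e^{-(\kappa_\ell+N)y}\sum c_ie_i$ with constant $c_i$. Such a section has \emph{nilpotent weight} $\tau=2k-q-1$, where $k$ is the largest index with $c_k\neq0$. Set
\[
W=\bigoplus w_\ell\,\I_{V_\ell},\qquad
\Theta=\bigoplus\big(w_\ell\,dx-\Real\kappa_\ell\,dy\big)\I_{V_\ell},\qquad
F_\lambda=\bigoplus_{w_\ell\leq\lambda}V_\ell .
\]
We call $F$ the \emph{parabolic filtration}. For a flat section $s\neq0$, let $w(s)$ be the least $\lambda$ with $s\in F_\lambda$. The component of $s$ in the eigenspace of $W$ for $w(s)$ is its \emph{leading term}.

Let $S$ be a flat subbundle over the $j$-th end. Choosing a basis compatible with the filtration $S\cap F_\lambda$, we obtain flat sections $s_1,\dots,s_k$ spanning $S$ whose leading terms are linearly independent. We call this a \emph{graded basis}. It extends to a graded basis of $E$. Define
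\begin{equation}\label{eq: weight}
w_j(S)=\sum_i w(s_i)=\sum_\lambda\lambda\,\rank\frac{S\cap F_\lambda}{S\cap F_{<\lambda}} .
\end{equation}
The \emph{degree} and \emph{slope} of a flat subbundle $S\subset E$ over $M$ are
\[
\deg S=-\sum_{j=1}^m w_j(S),\qquad \mu(S)=\frac{\deg S}{\rank S}.
\]

The next definition is that of \cite{CJY}, written in the coordinates $(x,y)$.

\begin{defn}\label{def: tame}
A metric $H$ is \emph{strongly tamed} if, for some $\epsilon>0$, the following hold on each end.
\begin{enumerate}
\item[(A)] $|K(H)|$ is integrable for the volume form of $g$.
\item[(B)] $\Tr\Psi(H|_S)(\del_x)=w_j(S)+o(x^{-\epsilon})$ for each flat subbundle $S$ over the end.
\item[(C)] For each flat section $s\neq0$ of $V_\ell$, of nilpotent weight $\tau$, the ratio of $|s|$ to $e^{w_\ell x}x^{\tau/2}$ is bounded above and below by positive constants.
\item[(D)] $|\Psi-\Theta|=o(x^{-\epsilon})$.
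\end{enumerate}
It is \emph{conformally strongly tamed} if $e^{-u}H$ is strongly tamed for some $u\in C^\infty(M)\cap L^2(\oM,\bar g)$ whose distributional Laplacian on $\oM$ lies in $L^1(\oM,\bar g)$.
\end{defn}

It is convenient to work with a much weaker condition, which depends only on the filtrations.

\begin{defn}\label{def: adapted}
A metric $H$ is \emph{adapted} if $\log|s|\leq w(s)x+o(x)$ for every non-zero flat section $s$ on every end.
\end{defn}

\begin{rk}\label{rk: conventions}
We follow the arXiv version of \cite{CJY} from March 2014, with these corrections.

(i) There the degree is $+\sum_jw_j(E)$, which is inconsistent with the growth $r^{-w_\ell}$ in (C). For example, on the trivial line bundle with one puncture and $w>0$, the function $\log H$ has an interior minimum, where $K(H)\leq0$. One must change the sign of the degree or, equivalently, of the weights in (B)--(D). The value of $c$, including the factor $\pi$, is then forced by Stokes' theorem.

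(ii) There a flat subbundle is written on each end as $\bigoplus S_\ell$ with $S_\ell\subset V_\ell$. This is not always possible when two blocks have the same eigenvalue. Formula \eqref{eq: weight} covers all flat subbundles, and equals $\sum w_\ell\rank S_\ell$ for those of this form.

(iii) Uniqueness up to a constant requires stability, since the summands of a polystable bundle can be scaled separately.

Also, we measure the error in (D) with $H$, that is, in a unitary frame. This is how it is estimated in \cite{CJY}.
\end{rk}

\section{Stability and the degree inequality}\label{sec: stability}

Call a splitting $E=\bigoplus E_\beta$ into flat subbundles \emph{compatible} if on each end $F_\lambda=\bigoplus(F_\lambda\cap E_\beta)$ for all $\lambda$. Degrees then add. Moreover, the filtration of each $E_\beta$ again comes from a parabolic structure. Indeed, the diagonal block of $W$ on $E_\beta$ is flat, preserves this filtration, and acts on its graded pieces by the distinct scalars $\lambda$. So its eigenspaces are flat and split the filtration, and we decompose them into indecomposables.

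\begin{defn}
The bundle $(E,\nabla,\Pi)$ is \emph{stable} if $\mu(S)<\mu(E)$ for all flat subbundles $0\neq S\neq E$. It is \emph{polystable} if it has a compatible splitting into stable bundles of the same slope.
\end{defn}

The next lemma takes the place of the Chern-Weil formula in both directions of the theorem. Let $\tM$ be the universal cover of $M$, and fix a lift of each end.

\begin{lem}\label{lem: degree}
Let $f\not\equiv-\infty$ be a subharmonic function on $\tM$ which changes by an additive constant under each deck transformation. Suppose that $f\leq a_jx+o(x)$ almost everywhere on the $j$-th end, for each $j$. Then $\sum a_j\geq0$, and if $\sum a_j=0$ then $f$ is harmonic.
\end{lem}

\begin{proof}
The locally integrable form $df$ and the measure $\Delta f$ descend to $M$. On the $j$-th end, $f$ minus a constant multiple of $y$ is periodic in $y$. Hence $\bar f_j(x)=\frac1{2\pi}\int_0^{2\pi}f\,dy$ is convex, and the growth bound forces $\bar f_j'\leq a_j$. Let $\zeta$ be a compactly supported smooth function which equals $1$ on $M_T$ and is a non-increasing function of $x$ on each end. Then
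\[
0\leq\int_{M_T}\Delta f\leq\int_M\zeta\,\Delta f=-2\pi\sum_j\int\zeta'\bar f_j'\,dx\leq2\pi\sum_ja_j .
\]
Now let $T\to\infty$.
\end{proof}

\begin{prop}\label{prop: semistable}
Let $H$ be an adapted harmonic metric and $S\subset E$ a flat subbundle. Then $\deg S\leq0$. If $\deg S=0$, the orthogonal complement $S^\perp$ is flat.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_k$ be a flat basis of $S$ over $\tM$, and $s=s_1\wedge\dots\wedge s_k$. The function $f=\log|s|$ is subharmonic by Lemma~\ref{lem: bochner}(b). A deck transformation or a change of basis alters it by a constant. Using a graded basis and $|s|\leq\prod|s_i|$, we find $f\leq w_j(S)x+o(x)$ on the $j$-th end. Lemma~\ref{lem: degree} gives $\deg S\leq0$.

If equality holds then $f$ is harmonic. So each $\Omega_as$ is proportional to $s$, which means that $\Omega_a$ preserves $S$. For a flat section $t$ of $E$, the equations $\del_a\langle s_i,t\rangle=\langle\Omega_as_i,t\rangle$ are then a homogeneous linear system for the functions $\langle s_i,t\rangle$. Thus $t$ is orthogonal to $S$ everywhere if it is so at one point.
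\end{proof}

\section{The model metric near the punctures}\label{sec: model}

From here until the proof of Theorem~\ref{thm: main} we assume that $\deg E=0$.

\begin{prop}\label{prop: model}
There is a smooth metric $H_0$ on $E$ such that $\det H_0$ is harmonic on $M$ and, on each end, $H_0$ is harmonic and satisfies {\rm(C)} and $|\Psi(H_0)-\Theta|_{H_0}=O(1/x)$.
\end{prop}

\begin{proof}
On each end declare all the vectors of the frames \eqref{eq: frame} to be orthogonal, and on $V_\ell$ set
\begin{equation}\label{eq: model}
|e_i|^2=\frac{(q-i)!}{(i-1)!}\,x^{2i-q-1}e^{2w_\ell x}.
\end{equation}
Condition (C) is clear. The adjoint of $N$ is given by $N^\dagger e_i=i(q-i)x^{-2}e_{i+1}$, so $|N|=O(1/x)$. In a frame where $\nabla=d+\Gamma$ and the metric has matrix $G$, we have $\Omega=G^{-1}dG-\Gamma-\Gamma^\dagger$. Hence
\[
\Omega(\del_x)e_i=\Big(2w_\ell+\frac{2i-q-1}{x}\Big)e_i,\qquad
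\Omega(\del_y)=-2\Real\kappa_\ell-N-N^\dagger ,
\]
which gives the estimate for $\Psi-\Theta$. In this frame the harmonic equation reads $\del_x\Omega(\del_x)=[N,N^\dagger]$. Both sides multiply $e_i$ by $(q+1-2i)x^{-2}$.

Extend this metric arbitrarily to a smooth metric $\hat H$ on $M$. On the $j$-th end $\del_x\log\det\hat H=2w_j(E)$. So $\Delta\log\det\hat H$, which has compact support, has integral $4\pi\sum w_j(E)=0$. Choose $f\in C^\infty(\oM)$ with $n\Delta f=-\Delta\log\det\hat H$, and put $H_0=e^f\hat H$. On the ends $f$ is harmonic and bounded, and $df=O(e^{-x})$, so the other properties persist.
\end{proof}

We record two consequences of \eqref{eq: model}. Let $W$ act on $\Lambda^kE$ as a derivation. For a flat section $s\neq0$ of $\Lambda^kE$, let $w(s)$ be the largest eigenvalue of $W$ that occurs in $s$. The wedge products of the frame vectors are orthogonal eigenvectors of $W$, and the coefficients of $s$ depend only on $y$. Therefore
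\begin{equation}\label{eq: growth}
\log|s|_{H_0}=w(s)x+O(\log x).
\end{equation}
Next, each frame vector of $V_\ell$ is a combination of flat sections of $V_\ell$, with coefficients bounded for $0\leq y\leq2\pi$. Since $\Tr(H_0^{-1}H)$ is the sum of $|e|_H^2/|e|_{H_0}^2$ over all frame vectors $e$, we see that
\begin{equation}\label{eq: adapted}
H\text{ is adapted}\quad\Longrightarrow\quad\log\Tr(H_0^{-1}H)\leq o(x).
\end{equation}

\section{A priori estimates for adapted solutions}\label{sec: estimates}

\begin{thm}\label{thm: asymptotics}
Let $H$ be an adapted harmonic metric. Then $C^{-1}H_0\leq H\leq CH_0$ on $M$ for some $C>0$, and $H$ is strongly tamed, with errors $O(1/x)$ in {\rm(B)} and {\rm(D)}.
\end{thm}

\begin{proof}
Let $h=H_0^{-1}H$. On each end $\log\Tr h$ is subharmonic by Lemma~\ref{lem: bochner}(c). By \eqref{eq: adapted} we may apply the maximum principle to $\log\Tr h-\delta x$ and let $\delta\to0$. This shows that $h$ is bounded. The function $\log\det h$ is then harmonic on $M$ and bounded above, hence constant. So $h^{-1}$ is bounded too. This proves the first assertion and (C), while (A) is trivial.

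We turn to (D). On an end, $\Delta\Tr h\geq C^{-1}|\Psi-\Psi(H_0)|^2$. The function $\phi(x)=\int_0^{2\pi}\Tr h\,dy$ is thus convex and bounded, so $0\leq-\phi'(T)\leq C/T$ for $T\geq2$. It follows that
\[
\int_{x\geq T}|\Psi-\Psi(H_0)|^2\,dx\,dy\leq C\int_T^\infty\phi''\,dx\leq\frac CT .
\]
Together with Proposition~\ref{prop: model} this gives
\[
\int_{x\geq T}|\Psi-\Theta|^2\,dx\,dy\leq\frac CT .
\]
The coefficients of $\Theta$ are flat endomorphisms, so $|\Psi-\Theta|^2$ is subharmonic by Lemma~\ref{lem: bochner}(d). Regard it as a periodic function on the half-plane. For $x\geq4$, the disc of radius $x/2$ about $(x,y)$ meets at most $Cx$ period strips, and each contributes at most $C/x$ to the integral over the disc. The mean value inequality gives
\[
|\Psi-\Theta|^2(x,y)\leq\frac C{x^2}\cdot x\cdot\frac1x=\frac C{x^2}.
\]

For (B), let $s$ be the wedge product of a graded basis of $S$, so that $w(s)=w_j(S)$. By the estimate just proved,
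\[
\Tr\Psi(H|_S)(\del_x)=\del_x\log|s|=\frac{\langle\Psi(\del_x)s,s\rangle}{|s|^2}=\frac{\langle Ws,s\rangle}{|s|^2}+O(1/x).
\]
The flat section $Ws-w(s)s$ is zero or has weight less than $w(s)$. By \eqref{eq: growth} and the bounds on $h$, its norm is exponentially small compared to $|s|$. This proves (B).
\end{proof}

If some $V_\ell$ has rank at least two, the rate in (D) cannot be improved to $o(1/x)$. Integrating such a bound in $x$ would contradict (C).

\begin{cor}\label{cor: polystable}
Let $H$ be an adapted harmonic metric. Then every $H$-orthogonal flat splitting of $E$ is compatible, and $E$ is polystable.
\end{cor}

\begin{proof}
By Theorem~\ref{thm: asymptotics} and \eqref{eq: growth}, $w(s)=\lim x^{-1}\log|s|$ for flat $s\neq0$. So $w(s+t)=\max(w(s),w(t))$ for orthogonal flat sections, which proves the first claim. If $E$ is not stable, Proposition~\ref{prop: semistable} gives a non-trivial flat splitting $E=S\oplus S^\perp$ with $\deg S=0$. It is compatible, so $\deg S^\perp=0$ too. The restrictions of $H$ to the summands are harmonic and adapted, and we conclude by induction on the rank.
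\end{proof}

\section{The boundary value problem}\label{sec: bvp}

\begin{prop}\label{prop: bvp}
Let $\Sigma=M_T$, and let $G$ be a smooth metric on $E|_\Sigma$. There is a smooth harmonic metric $H$ on $E|_\Sigma$ with $H=G$ on $\del\Sigma$.
\end{prop}

\begin{proof}
The group $\pi_1(\Sigma)$ is free and $GL(n,\mathbb C)$ is connected, so a smooth path of representations joins the trivial one to the monodromy of $\nabla$. The path defines a bundle over $\Sigma\times[0,1]$, which we identify with the pull-back of $E|_\Sigma$. We obtain a smooth family of flat connections $\nabla^t$ on $E|_\Sigma$, where $\nabla^1=\nabla$ and $\nabla^0$ has trivial monodromy. Let $G^0$ be a $\nabla^0$-parallel metric, and $G^t=(1-t)G^0+tG$. Let $J$ be the set of $t\in[0,1]$ for which some smooth $\nabla^t$-harmonic metric equals $G^t$ on $\del\Sigma$. Then $0\in J$, and we show that $J$ is open and closed.

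Since $\del\Sigma\neq\emptyset$, solving a scalar Dirichlet problem gives a flat conformal metric on $\Sigma$. We use its Laplacian and its Euclidean coordinates.

\emph{Openness.} The operator $H\mapsto\Delta H-\del_aH\,H^{-1}\del_aH=H\del_a\Omega_a$ takes Hermitian forms to Hermitian forms. Vary a solution $H$ in the direction $HX$, with $X$ self-adjoint. Then $\Omega$ varies by $dX+[\Omega,X]$, so the linearization is $HX\mapsto H\,LX$. This is the Laplacian plus lower order terms, and so has index zero from $C^{2,\alpha}$ forms vanishing on $\del\Sigma$ to $C^\alpha$ forms. If $LX=0$ and $X|_{\del\Sigma}=0$, then $|X|^2$ is subharmonic by Lemma~\ref{lem: bochner}(a), and $X=0$. The implicit function theorem and Schauder regularity show that $J$ is open.

\emph{Closedness.} By compactness of the projectivized bundles, there is a constant $B$ with $\Delta\log|s|^2_{G^t}<B$ for all $t$ and all non-zero local $\nabla^t$-flat sections $s$ of $E$ or $E^*$. Solve $\Delta\phi=-B$ with $\phi|_{\del\Sigma}=0$. Let $H$ be a solution for $t\in J$, and consider the function
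\[
\log|s|_H^2-\log|s|^2_{G^t}-\phi
\]
on the projectivization of $E|_\Sigma$. Along any flat section its Laplacian is strictly positive, by Lemma~\ref{lem: bochner}(b). So its maximum is attained over $\del\Sigma$, where it vanishes. The same holds for $E^*$, and therefore
\[
e^{-\phi}G^t\leq H\leq e^{\phi}G^t .
\]
This bounds $H$ and $H^{-1}$. Since equality holds on $\del\Sigma$, it also bounds the first derivatives of $H$ there. By Lemma~\ref{lem: bochner}(d), $|\Omega|^2$ is subharmonic, so $\Omega$ is bounded on all of $\Sigma$. The right side of \eqref{eq: harmonic} is now bounded. The $L^p$ and Schauder estimates for the scalar Laplacian \cite[Chapters 6 and 9]{GT}, applied to the entries of $H$ in local flat frames, bound $H$ in every $C^k(\Sigma)$, uniformly in $t$. Hence $J$ is closed.
\end{proof}

\section{Passing to the limit and the proof of Theorem~\ref{thm: main}}\label{sec: limit}

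\begin{thm}\label{thm: existence}
If $E$ is stable of degree zero, it has an adapted harmonic metric.
\end{thm}

\begin{proof}
For $i\geq2$, let $H_i$ be a harmonic metric on $M_i$ equal to $H_0$ on $\del M_i$, and let $h_i=H_0^{-1}H_i$. The harmonic function $\log\det h_i$ vanishes on $\del M_i$, so $\det h_i=1$. Thus $\Tr h_i\geq n$, with equality on $\del M_i$. As $\Tr h_i$ is subharmonic on the ends, it attains its maximum on $M_1$. Divide $H_i$ by this maximum, keeping the same notation. We obtain harmonic metrics with
\begin{equation}\label{eq: normalized}
H_i\leq H_0\ \text{ on }M_i,\qquad\max_{M_1}\Tr(H_0^{-1}H_i)=1 .
\end{equation}
Identify $\tM$ with the disc or the plane, and fix a flat frame on it. The $H_i$ become matrix valued functions on an exhaustion of $\tM$. We pass to subsequences without comment, using a diagonal argument over compact sets.

\emph{Step 1: a non-zero limit.} For each constant vector $v$, the functions $v^*H_iv$ are non-negative, subharmonic and locally uniformly bounded. By Lemma~\ref{lem: compactness} and polarization, $H_i\to H$ in $L^1_{\rm loc}$ and almost everywhere. The limit is equivariant, and $0\leq H\leq H_0$. By \eqref{eq: normalized} there are $\delta>0$ and a fixed compact set in $\tM$ on which $\max\Tr H_i\geq\delta$. The mean value inequality then bounds the integral of $\Tr H_i$ from below on a slightly larger compact set. So $H\neq0$.

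\emph{Step 2: the kernel is flat.} Let $k\geq1$ be the largest rank that $H$ has on a set of positive measure. Put
\[
f_i=\log\Tr\Lambda^kH_i,\qquad P_i=e^{-f_i}\Lambda^kH_i,\qquad Q_i=\I-P_i .
\]
Lemma~\ref{lem: bochner}(e), applied to $\Lambda^kE$, gives $\Delta f_i=\|P_i^{-1/2}dP_i\|^2$. The $f_i$ are locally uniformly bounded above. They converge almost everywhere to $f=\log\Tr\Lambda^kH$, which is finite on a set of positive measure. By Lemma~\ref{lem: compactness}, $f_i\to f$ in $L^1_{\rm loc}$, and $f$ agrees almost everywhere with a subharmonic function. In particular $H$ has rank exactly $k$ almost everywhere. So $P_i$ converges almost everywhere to $P=e^{-f}\Lambda^kH$, the orthogonal projection onto the line $\Lambda^k({\rm im}\,H)$.

For a cut-off function $\zeta\geq0$,
\[
\int\zeta\,\|P_i^{-1/2}dP_i\|^2=\int f_i\,\Delta\zeta\leq C(\zeta).
\]
On the other hand $Q_iP_i^{1/2}\to(\I-P)P=0$ boundedly almost everywhere, and hence in $L^2_{\rm loc}$. Therefore
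\[
Q_i\,dP_i=(Q_iP_i^{1/2})(P_i^{-1/2}dP_i)\longrightarrow0\quad\text{in }L^1_{\rm loc},
\]
and the same holds for its adjoint $dP_i\,Q_i$. Thus $d(Q_i^2)\to0$ in $L^1_{\rm loc}$. Since $Q_i^2\to\I-P$, the projection $P$ is constant. It follows that $\ker H$ is almost everywhere a fixed subspace. By equivariance, this subspace defines a flat subbundle $S\subset E$ of rank $n-k$.

\emph{Step 3: the kernel is zero.} Let $t_1,\dots,t_k$ be flat sections which project to a basis of $E/S$. Because $\Lambda^kH=e^fP$ with $P$ constant,
\[
\log|t_1\wedge\dots\wedge t_k|_H^2=f+{\rm const}.
\]
The left side is computed from the metric that $H$ induces on the flat line bundle $\det(E/S)$. So $f$ changes by a constant under each deck transformation. On the $j$-th end, choose the $t_\nu$ to complete a graded basis of $S$ to one of $E$. Then $H\leq H_0$ and \eqref{eq: growth} give
\[
f\leq\sum_\nu\log|t_\nu|^2_{H_0}+C\leq2\big(w_j(E)-w_j(S)\big)x+o(x).
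\]
Lemma~\ref{lem: degree} yields $\deg S\geq\deg E=0$. Since $S\neq E$, stability forces $S=0$.

\emph{Step 4: smooth convergence.} Now $k=n$, so the functions $f_i=\log\det H_i$ are harmonic. They converge in $L^1_{\rm loc}$, and hence locally uniformly. Thus both $H_i$ and $H_i^{-1}$ are locally uniformly bounded. Integrating the trace of \eqref{eq: harmonic} against a cut-off function bounds $\Omega(H_i)$ in $L^2_{\rm loc}$. By Lemma~\ref{lem: bochner}(d) and the mean value inequality, $\Omega(H_i)$ is locally uniformly bounded. Interior estimates for \eqref{eq: harmonic} now bound all derivatives of $H_i$ on compact sets. So $H$ is a smooth harmonic metric. It is adapted because $H\leq H_0$.
\end{proof}

We now allow $E$ to have any degree.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\mu=\mu(E)$, and let $\Pi'$ be obtained from $\Pi$ by adding $\mu$ to all the weights at $p_1$. This lowers every slope by $\mu$. So $\Pi'$ has degree zero, and it is stable or polystable exactly when $\Pi$ is. Below, $H_0$ is the model metric for $\Pi'$.

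Choose $\chi\in C^\infty(M)$ equal to $x$ on the first end and to $0$ on the others. The function $\eta=\Delta_{\bar g}\chi$ has compact support in $M$ and integral $2\pi$. By the choice of $c$, the integrable function $2\mu\eta-4ce^\psi$ has integral zero on $\oM$. The Green's function of $\oM$ therefore provides $u_0\in C^\infty(M)\cap L^2(\oM)$ with
\[
\Delta_{\bar g}u_0=2\mu\eta-4ce^\psi\quad\text{on }\oM .
\]
For a metric $H$, set $H'=e^{2\mu\chi-u_0}H$. By \eqref{eq: conformal}, $H$ is Poisson if and only if $H'$ is harmonic. Note also that multiplication by $e^{2\mu\chi}$ is a bijection from metrics strongly tamed by $\Pi$ to metrics strongly tamed by $\Pi'$.

\emph{We claim that a Poisson metric $H$ is conformally strongly tamed by $\Pi$ if and only if $H'$ is adapted to $\Pi'$.} If $H'$ is adapted, it is strongly tamed by Theorem~\ref{thm: asymptotics}. Hence $e^{-u_0}H$ is strongly tamed by $\Pi$.

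Conversely, suppose that $e^{-u}H$ is strongly tamed, with $u$ as in Definition~\ref{def: tame}, and put $v=u-u_0$. Then $e^{-v}H'$ is strongly tamed by $\Pi'$. Integrating (D) in $x$, on flat sections of each $V_\ell$ and on the determinant, shows that $e^{-v}H'$ is adapted and that
\[
\phi:=\log\det(H_0^{-1}H')=nv+o(x).
\]
The function $\phi$ is harmonic, and square integrable near each puncture. Its Fourier expansion therefore has no negative powers of $r$, and $\phi=ax+O(1)$ for a constant $a$. The mean of $v$ over the circle $|z|=e^{-x}$ has $x$-derivative $-\frac1{2\pi}\int_{|z|<e^{-x}}\Delta v$, which tends to zero as $\Delta v\in L^1(\oM)$. So this mean is $o(x)$, and $a=0$. We conclude that $v=o(x)$, so $H'$ is adapted. The claim is proved.

(1) If there is a conformally strongly tamed Poisson metric, then $E$ is polystable by the claim and Corollary~\ref{cor: polystable}. Conversely, if $E$ is polystable, apply Theorem~\ref{thm: existence} to each stable summand of $(E,\nabla,\Pi')$. The direct sum of the resulting metrics is harmonic and adapted, and the claim applies.

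(2) If $e^\psi\in L^p$ with $p>2$, then $u_0\in W^{2,p}(\oM)\subset C^1(\oM)$. So $u_0$ is bounded and $du_0=O(e^{-x})$ on the ends. Conditions (B)--(D) thus pass from $e^{-u_0}H$ to $H$. Condition (A) holds because $K(H)=c\,\I$ and the volume is finite.

(3) Let $H_1,H_2$ be conformally strongly tamed Poisson metrics, and let $h=H_1^{-1}H_2=(H_1')^{-1}H_2'$. By the claim and Theorem~\ref{thm: asymptotics}, $h$ and $h^{-1}$ are bounded. Then $\Tr h$ is a bounded subharmonic function on $M$, hence constant. Lemma~\ref{lem: bochner}(c) shows that $H_1'$ and $H_2'$ have the same form $\Omega$. Being self-adjoint for both metrics, $\Omega$ commutes with $h$, and so $dh=h\Omega-\Omega h=0$ in a flat frame. The eigenspaces of $h$ thus form an orthogonal flat splitting, which is compatible by Corollary~\ref{cor: polystable}. Hence $h^{1/2}$ is a flat automorphism preserving the filtrations, and $H_2=H_1(h^{1/2}\cdot,h^{1/2}\cdot)$. The degrees of the eigenspaces for $\Pi'$ add up to zero. If $E$ is stable there can be only one eigenspace, and $H_2$ is a constant multiple of $H_1$.
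\end{proof}

\end{document}
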